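\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ent}{\mathsf{H}}

\title{The number of matroids with different $\mathcal{G}$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The configuration of a matroid determines its $\G$-invariant, which
  is the universal valuative invariant.  We show that the
  $\G$-invariant holds exponentially less information than the
  configuration.  For matroids on $n$ elements, specifying a
  configuration takes $2^{n-o(n)}$ bits, while the number of bits
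  needed to specify a $\G$-invariant is between $2^{0.504n}$ and
  $2^{0.637n}$ once $n$ is large.  We also show that every matroid on
  $n$ elements is a minor of a matroid on $O(n)$ elements that is
  determined by its $\G$-invariant, and that $1.57n$ elements are
  almost never enough.
\end{abstract}

\maketitle

\section{Introduction}

The configuration of a matroid $M$ is its lattice of cyclic flats,
viewed as an abstract lattice in which each element is labeled by a
size and a rank.  Eberhardt \cite{config} showed that it determines
the Tutte polynomial.  Bonin and Kung \cite{catdata} showed that it
even determines Derksen's $\G$-invariant \cite{G-inv}.  By a theorem
of Derksen and Fink \cite{valuative}, two matroids have the same
$\G$-invariant exactly when all rational-valued valuative invariants
agree on them.

How much is lost in passing from the configuration to the
$\G$-invariant?  This question motivated Bonin \cite{source} and Bonin
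and Long \cite{cone} to construct matroids that the configuration
distinguishes and the $\G$-invariant does not.  We address it by
counting.  Among the matroids on $n$ elements with no loops and no
coloops, let $c_n$ be the number of configurations and let $g_n$ be
the number of $\G$-invariants.  Logarithms are to base two, so
$\log c_n$ and $\log g_n$ are the numbers of bits that the two
invariants carry.  The Tutte polynomial carries only $O(n^3)$ bits.
In contrast, the $\G$-invariants of rank-$r$ matroids on $n$ elements
span a space of dimension $\binom{n}{r}$, and the logarithm of the
number of matroids is $2^{n-o(n)}$.  Thus, the obvious estimates do not
rule out $\log g_n=2^{n-o(n)}$.

Our main result (Theorems \ref{thm:upper} and \ref{thm:lower}) is
that, for some constant $C$ and all large $n$,
\begin{equation}\label{eq:main}
  2^{0.504n}\;\leq\;\log g_n\;\leq\;C\,n^3\,2^{7n/11}.
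\end{equation}
We also have $\log c_n=2^{n-o(n)}$, so the $\G$-invariant keeps an
exponentially small fraction of the information in the configuration.
As a result, the behavior exhibited in \cite{source,cone} is typical in
a very strong sense: almost every configuration belongs to a set of at
least $c_n^{\,1-2^{-n/3}}$ configurations that all yield one
$\G$-invariant (Theorem \ref{thm:typical}).  Ferroni and Fink
\cite{polytope} expected their polytope $\Omega_{r,n}$ of all matroids
to have few vertices relative to the number of matroids.  The upper
bound confirms this, with an exponential gap between the logarithms of
the two numbers, when $r$ is near $n/2$ (Corollary \ref{cor:all}).

In the other direction, a linear number of new elements restores
everything that is lost.  Every matroid on $n$ elements is a minor of
a matroid on $O(n)$ elements that is determined, among all matroids,
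by its $\G$-invariant.  The upper bound in (\ref{eq:main}) implies
that a linear number of new elements is almost always necessary
(Theorem \ref{thm:unique}).

We do not determine the exact exponent in (\ref{eq:main}), nor do we
prove that $(\log\log g_n)/n$ converges.  The lower bound does show
that the exponent is not $1/2$, the value that a simpler form of our
construction suggests.

Section \ref{sec:back} collects background and earlier results.
Section \ref{sec:tools} develops the tools, the main one being a way
to describe many cyclic flats with few bits.  We prove the upper bound
in Section \ref{sec:upper} and the lower bound in Section
\ref{sec:lower}.  Sections \ref{sec:config} and \ref{sec:unique} treat
configurations and matroids that are determined by their
$\G$-invariants.

\section{Notation, background, and earlier results}\label{sec:back}

For matroid theory, see Oxley \cite{oxley}.  We set
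$[n]=\{1,2,\ldots,n\}$.  We let $\mathcal{M}_n$ be the class of
matroids on $n$ elements that have no loops and no coloops.  A flat
$F$ of $M$ is \emph{cyclic} if $M|F$ has no coloops.  The cyclic flats
form a lattice $\Z(M)$.  For $F\in\Z(M)$, the cyclic flats of $M|F$
are those of $M$ that are contained in $F$.  We build matroids with
the following result \cite[Theorem 3.2]{cyclic} (see also
\cite{sims}).

\begin{lemma}\label{lem:axioms}
  Let $\Z$ be a family of subsets of a set $E$ and let $r$ be an
  integer-valued function on $\Z$.  Then $\Z$ is the set of cyclic
  flats of a matroid on $E$, with ranks given by $r$, if and only if
  \begin{itemize}
  \item[(Z0)] $\Z$ is a lattice under inclusion,
  \item[(Z1)] $r$ is zero on the least set of $\Z$,
  \item[(Z2)] $0<r(F')-r(F)<|F'-F|$ whenever $F\subsetneq F'$ in $\Z$,
    and
  \item[(Z3)]
    $r(F\vee F')+r(F\wedge F')+|(F\cap F')-(F\wedge F')|\leq
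    r(F)+r(F')$ for all $F,F'\in\Z$.
  \end{itemize}
\end{lemma}

It suffices to check (Z2) when $F'$ covers $F$.

We use two kinds of single-element extension \cite[Section
7.2]{oxley}.  First, let $\mathcal{A}$ be a set of hyperplanes of $M$,
no two of which meet in a flat of rank $r(M)-2$.  Then
$\mathcal{A}\cup\{E(M)\}$ is a modular cut, so $M$ has an extension by
an element $z$ in which a flat of $M$ spans $z$ if and only if it is
in $\mathcal{A}\cup\{E(M)\}$.  Second, adding $z$ \emph{freely} to the
closure of a set $T$ gives the extension in which, for
$Y\subseteq E(M)$,
\begin{equation}\label{eq:principal}
  r(Y\cup z)=\min\{r_M(Y)+1,\;r_M(Y\cup T)\}.
\end{equation}

The \emph{rank sequence} of an ordering $e_1,e_2,\ldots,e_n$ of $E(M)$
is the string whose $i$th entry is $0$ if
$e_i\in\cl(\{e_1,\ldots,e_{i-1}\})$, and is $1$ otherwise.  The
\emph{$\G$-invariant} $\G(M)$ is the formal sum of the rank sequences
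of all $n!$ orderings.  We multiply such sums by concatenating
strings.  The invariant $\G(M)$ determines the number of independent
sets of $M$, as well as the number of chains of flats with any
prescribed sizes and ranks \cite[Section 5]{catdata}.  Also, $\G(M)$
is determined by the numbers of loops and coloops of $M$ together with
the $\G$-invariant of the matroid that remains when they are deleted
\cite[Section 4.4]{catdata}.  A matroid $M$ is \emph{$\G$-unique} if
every matroid $N$ with $\G(N)=\G(M)$ is isomorphic to $M$.

The known sources of matroids with different configurations and the
same $\G$-invariant include
\begin{itemize}
\item Dowling geometries \cite{catdata},
\item free $m$-cones \cite{cone},
\item the constructions from lattices and from paving matroids in
  \cite{source}, and
\item the matroids in \cite{preserve} that are determined by their
  configurations but are not $\G$-unique.
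\end{itemize}
Eberhardt \cite{condensed} showed that a condensed form of the
configuration still determines $\G(M)$; this form is small when $M$ is
highly symmetric.  We know of no earlier bound of the form
$\log g_n\leq 2^{(1-\epsilon)n}$.

By the work of Knuth \cite{knuth} and of Graham and Sloane \cite{gs},
the number $m_n$ of matroids on $[n]$ satisfies
\begin{equation}\label{eq:knuth}
  \log m_n\geq\frac{1}{n}\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
Bansal, Pendavingh, and van der Pol \cite{asymp} showed that this is
tight up to a factor of $2+o(1)$.

We write $\ent$ for the entropy of random variables and $\ent_2$ for
the binary entropy function.  We will use the Gilbert--Varshamov bound
in the following form.

\begin{lemma}\label{lem:gv}
  Let $K$ be a set, let $k=\lfloor |K|/2\rfloor$, and let
  $1\leq\delta\leq |K|/4$.  There is a family $\X$ of $k$-subsets of
  $K$ with $|X-X'|\geq\delta$ for all distinct $X,X'\in\X$, and with
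  $$\log|\X|\geq |K|\bigl(1-\ent_2(2\delta/|K|)\bigr)-\log(|K|+1).$$
\end{lemma}

Indeed, if $\X$ is maximal, then each of the at least
$2^{|K|}/(|K|+1)$ subsets of size $k$ differs from some member of $\X$
in at most $2\delta$ elements.

\section{The tools}\label{sec:tools}

A \emph{letter} is a pair $x=(a,b)$ of positive integers, and its
\emph{size} is $|x|=a+b$.  Let $M\in\mathcal{M}_n$.  The \emph{type}
of a chain
$\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_\ell=E(M)$ of
cyclic flats is the word $(a_1,b_1)\cdots(a_\ell,b_\ell)$, where $a_i$
and $b_i$ are the rank and the nullity of $M|F_i/F_{i-1}$.  Let
$\Phi(M)$ be the formal sum of the types of all such chains.

\begin{example}
  The two rank-$3$ matroids on eight elements in \cite[Figure
  1]{source} have different configurations.  For both, $\Phi$ is
  $$(3,5)+2\,(1,1)(2,4)+3\,(2,2)(1,3)+4\,(1,1)(1,1)(1,3).$$
\end{example}

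The first lemma is essentially known: chains of cyclic flats give
valuations \cite[Section 5]{finkolarte}, and they govern the expansion
of a matroid in nested matroids \cite{hampe}.  We include a direct
proof.

\begin{lemma}\label{lem:phi}
  For $M,N\in\mathcal{M}_n$, we have $\G(M)=\G(N)$ if and only if
  $\Phi(M)=\Phi(N)$.
\end{lemma}

\begin{proof}
  Call a rational-valued invariant \emph{linear} if it is a linear
  function of the $\G$-invariant.  Fix nonnegative integers
  $n_1,\ldots,n_\ell$ with sum $|E(M)|$.  Grouping the orderings of
  $E(M)$ by their initial segments gives, for any matroid $M$,
  $$\G(M)=\sum\G(M_1)\G(M_2)\cdots\G(M_\ell).$$
  The sum is over all chains of sets
  $\emptyset=X_0\subseteq\cdots\subseteq X_\ell=E(M)$ with
  $|X_i-X_{i-1}|=n_i$, and $M_i=M|X_i/X_{i-1}$.  So if
  $f_1,\ldots,f_\ell$ are linear, then so is
  $\sum f_1(M_1)\cdots f_\ell(M_\ell)$.

  The indicator function of having a given rank is linear.  So is the
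  indicator function of having rank $a$, no loops, and no coloops.  To
  see this, note that by inclusion/exclusion it is the sum of
  $(-1)^{|S|+|T|}$ over the chains
  $\emptyset\subseteq S\subseteq E-T\subseteq E$ whose three minors
  have ranks $0$, $a-|T|$, and $|T|$.  Now the sets $X_i$ in a chain
  are all cyclic flats if and only if no $M_i$ has a loop or a coloop.
  Thus, every coefficient of $\Phi$ is linear.

  Both invariants determine the rank, so fix the rank $r$.  Let $V$ be
  the span of the strings that have $r$ ones and $n-r$ zeroes, begin
  with $1$, and end with $0$.  Let $W$ be the span of the words with
  $\sum a_i=r$ and $\sum b_i=n-r$.  We have shown that some linear map
  $V\to W$ sends $\G(M)$ to $\Phi(M)$ for all rank-$r$ matroids
  $M\in\mathcal{M}_n$.  By Lemma \ref{lem:axioms}, for each word in
  $W$ there is a matroid whose cyclic flats form a chain of that type.
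  For this matroid, $\Phi$ is that word plus shorter words.  So the
  map is onto.  Matching the word $(a_1,b_1)\cdots(a_\ell,b_\ell)$
  with the string $1^{a_1}0^{b_1}\cdots1^{a_\ell}0^{b_\ell}$ shows
  that $\dim V=\dim W$, so the map is also injective.
\end{proof}

We now come to the tool behind the upper bound.  For
$F,X\subseteq E(M)$, say that $X$ is a \emph{witness} for $F$ if
$X\cap F$ spans $M|F$ and $X-F$ is independent in $M/F$.  The
\emph{weight} $w(F)$ is the number of witnesses for $F$.  It is the
number of spanning sets of $M|F$ times the number of independent sets
of $M/F$.

\begin{lemma}\label{lem:sample}
  Let $n\geq1$ and $V\geq1$.  To each matroid $M$ on $[n]$ we can
  assign a string of $n(n+4)\lceil n2^n/V\rceil$ bits from which one
  can read off a set of cyclic flats of $M$, with their ranks, that
  includes every cyclic flat of weight at least $V$.
\end{lemma}

\begin{proof}
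  For $X\subseteq[n]$, the function $F\mapsto r(F)+|X-F|$ on the
  subsets of $[n]$ is submodular, and its minimum is $r(X)$.  So the
  family
  $$\mathcal{L}(X)=\{F\subseteq[n]\,:\,r(F)+|X-F|=r(X)\}$$
  of its minimizers is closed under unions and intersections.  If $X$
  is a witness for $F$, then $r(X)=r(X\cup F)=r(F)+|X-F|$, so
  $F\in\mathcal{L}(X)$.

  A nonempty family that is closed under unions and intersections is
  determined by at most $n+2$ sets: its least member, its greatest
  member, and, for each element $e$ of the latter, the least member
  that contains $e$.  So the triple $(X,r(X),\mathcal{L}(X))$, which
  we call the \emph{record} of $X$, can be written with $n(n+4)$ bits.

  The record gives the rank of each $F\in\mathcal{L}(X)$.  It also
  tells us whether $F$ is a cyclic flat.  Let $y\notin F$.  If
  $y\in X$, then $r(F\cup y)>r(F)$ since $F$ is a minimizer.  If
  $y\notin X$, then $r(F\cup y)=r(F)$ if and only if
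  $F\cup y\in\mathcal{L}(X)$.  Now let $y\in F$.  If $y\notin X$, then
  $r(F-y)=r(F)$ since $F$ is a minimizer.  If $y\in X$, then
  $r(F-y)<r(F)$ if and only if $F-y\in\mathcal{L}(X)$.

  Choose $\lceil n2^n/V\rceil$ subsets of $[n]$ independently and
  uniformly at random.  For a set $F$ with $w(F)\geq V$, the
  probability that none of them is a witness for $F$ is at most
  $e^{-n}$.  Since $2^ne^{-n}<1$, some choice contains a witness for
  every such $F$.  List the records of the sets in that choice.
\end{proof}

Describing a matroid by local data at well-chosen sets is the idea
behind the flat covers of Bansal, Pendavingh, and van der Pol
\cite{asymp,cover}.  What we gain here is that one short record can
account for exponentially many cyclic flats.

\begin{example}
  In the direct sum of $n/2$ copies of $U_{1,2}$, each of the
  $2^{n/2}$ cyclic flats has weight $3^{n/2}$, and any basis is a
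  witness for all of them.  At the other extreme, a circuit-hyperplane
  of a rank-$r$ matroid has weight only $(r+1)(n-r+1)$.
\end{example}

The type of a chain bounds the weights of its flats from below.  Set
$$\lambda(a,b)=2^{b-1}(a+2).$$

\begin{lemma}\label{lem:weight}
  If a chain $F_0\subsetneq\cdots\subsetneq F_\ell$ of cyclic flats has
  type $(a_1,b_1)\cdots(a_\ell,b_\ell)$, then, for $0\leq j\leq\ell$,
  \begin{equation}\label{eq:weight}
    w(F_j)\geq\prod_{i\leq j}\lambda(a_i,b_i)\prod_{i>j}\lambda(b_i,a_i).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $N$ be a loopless matroid of rank $a$ and nullity $b$, and let
  $B$ be a basis.  Each $e\notin B$ lies in a basis of the form
  $(B-f)\cup e$.  So at least $2^{a-1}$ independent sets contain $e$
  and no other element outside $B$.  Thus, $N$ has at least
  $2^a+b\,2^{a-1}=\lambda(b,a)$ independent sets.  By duality, if
  instead $N$ has no coloops, then it has at least $\lambda(a,b)$
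  spanning sets.

  Both bounds apply to each minor $M_i=M|F_i/F_{i-1}$.  A union of
  spanning sets of $M_1,\ldots,M_j$ spans $M|F_j$, and a union of
  independent sets of $M_{j+1},\ldots,M_\ell$ is independent in
  $M/F_j$.
\end{proof}

The last tool reduces the lower bound to finding a single suitable
matroid.

\begin{lemma}\label{lem:toggle}
  Let $M\in\mathcal{M}_{n-1}$.  Let $\mathcal{H}$ be a set of nonempty
  proper cyclic flats of $M$, all of rank $R$ and size $s$, such that
  \begin{itemize}
  \item[(a)] $r(F\cap F')\leq R-2$ for all distinct
    $F,F'\in\mathcal{H}$, and
  \item[(b)] the sums $\Phi(M|F)$, for $F\in\mathcal{H}$, are linearly
    independent.
  \end{itemize}
  Then $\log g_n\geq|\mathcal{H}|$.
\end{lemma}

\begin{proof}
  Let $M'$ be the truncation of $M$ to rank $R+1$, and let
  $\mathcal{F}$ be the set of cyclic hyperplanes of $M'$ of size $s$.
  Then $\mathcal{H}\subseteq\mathcal{F}$, and $M'|F=M|F$ for
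  $F\in\mathcal{F}$.  By (a), for each
  $\mathcal{A}\subseteq\mathcal{H}$ we can extend $M'$ by an element
  $z$ using the modular cut $\mathcal{A}\cup\{E(M)\}$.  The result
  $M_{\mathcal{A}}$ is in $\mathcal{M}_n$.

  A cyclic hyperplane of $M_{\mathcal{A}}$ that contains $z$ is
  $F\cup z$ for some $F\in\mathcal{A}$, so it has size $s+1$.  Thus,
  the cyclic hyperplanes of $M_{\mathcal{A}}$ of size $s$ are the
  members of $\mathcal{F}-\mathcal{A}$.  The terms of
  $\Phi(M_{\mathcal{A}})$ that end in the letter $(1,n-s-1)$ therefore
  add up to
  $$\sum_{F\in\mathcal{F}-\mathcal{A}}\Phi(M|F)\,(1,n-s-1).$$
  By (b), this sum determines $\mathcal{A}$.  Now apply Lemma
  \ref{lem:phi}.
\end{proof}

\section{Application: compressing the
  \texorpdfstring{$\G$}{G}-invariant}\label{sec:upper}

Cyclic flats of large weight can be listed cheaply.  Those of small
weight cannot, but the chains that contain them have so few types that
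we can afford to record how many chains there are of each type.

\begin{thm}\label{thm:upper}
  There is a constant $C$ with $\log g_n\leq C\,n^3\,2^{7n/11}$ for
  all $n\geq2$.
\end{thm}

\begin{proof}
  Set $V=2^{4n/11}$.  Call a word $(a_1,b_1)\cdots(a_\ell,b_\ell)$
  \emph{light} if the right side of (\ref{eq:weight}) is less than $V$
  for some $j$.  To count light words, set
  $$\beta=\sum_{a,b\geq1}\lambda(a,b)^{-7/4}
  =\frac{1}{1-2^{-7/4}}\sum_{i\geq3}i^{-7/4}.$$
  By convexity,
  $$\sum_{i\geq3}i^{-7/4}\leq\int_{5/2}^\infty y^{-7/4}\,dy
  =\tfrac43\,(5/2)^{-3/4}<0.671.$$
  Also $1-2^{-7/4}>0.702$, so $\beta<0.96$.  Raise the right side of
  (\ref{eq:weight}) to the power $-7/4$ and sum over all words and all
  $j$.  The result is at most $(1+\beta+\beta^2+\cdots)^2<625$.  Each
  light word contributes more than $V^{-7/4}$, so there are fewer than
  $625\,V^{7/4}=625\cdot2^{7n/11}$ light words.

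  For $M\in\mathcal{M}_n$ on the set $[n]$, write down the string from
  Lemma \ref{lem:sample}, followed by the coefficient in $\Phi(M)$ of
  each light word.  Each coefficient is at most $n!$, so this takes at
  most
  $$n(n+4)\bigl\lceil n\,2^{7n/11}\bigr\rceil
  +625\cdot2^{7n/11}\lceil\log(n!+1)\rceil$$
  bits.  If a word is not light, then by Lemma \ref{lem:weight} every
  flat in every chain of that type has weight at least $V$.  So the
  coefficient of that word is the number of chains of that type among
  the cyclic flats that we read off from the string.  Thus, what we
  have written determines $\Phi(M)$, and hence $\G(M)$ by Lemma
  \ref{lem:phi}.
\end{proof}

Allowing loops and coloops multiplies the resulting bound on the
number of $\G$-invariants by at most $(n+1)^2$.  The polytope
$\Omega_{r,n}$ of \cite{polytope} is, up to a linear isomorphism, the
convex hull of the $\G$-invariants of the rank-$r$ matroids on $n$
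elements.  Its dimension is $\binom{n}{r}-1$.

\begin{cor}\label{cor:all}
  The matroids on $n$ elements have at most $2^{O(n^32^{7n/11})}$
  different $\G$-invariants.  The same bound holds for the number of
  vertices of $\Omega_{r,n}$, for every $r$.
\end{cor}

\section{Application: a construction using combs}\label{sec:lower}

In this section we prove the lower bound.

\begin{thm}\label{thm:lower}
  For all sufficiently large $n$, we have $\log g_n\geq2^{0.504n}$.
\end{thm}

The idea is as follows.  Take a direct sum of $m$ large blocks.  Its
$\G$-invariant does not depend on any ordering of the blocks, but we
can make one ordering visible by lowering ranks by at most $m$.  That
change is small compared to the number of elements.  So we can make it
in a different way above each of exponentially many circuits that lie
in a separate part $K$ of the ground set.  This idea alone leads to
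the exponent $1/2$.  To exceed $1/2$, we use blocks that can be pruned
in many ways.

We first construct the matroids.  Fix integers $B\geq3$ and $h\geq1$.
A \emph{spine letter} is a letter $x$ with $3\leq|x|\leq B$.  A
\emph{shape} is a sequence $((x_1,t_1),\ldots,(x_h,t_h))$, where each
$x_i$ is a spine letter and each $t_i$ is a nonnegative integer.  The
\emph{comb} of this shape is the labeled poset that consists of
\begin{itemize}
\item a chain of \emph{spine nodes} $v_1<v_2<\cdots<v_h$, with $v_i$
  labeled by $x_i$,
\item a \emph{top}, which covers $v_h$ and is labeled by $(B+2,1)$,
  and
\item for each $i\in[h]$, a set of $t_i$ \emph{teeth}, which cover
  $v_i$ and are labeled by $(1,1)$.
\end{itemize}
The top and the teeth are maximal elements.

Let $P$ be the disjoint union of combs $P_1,\ldots,P_m$.  For each
node $v$ of $P$, with label $(a_v,b_v)$, take a set $E_v$ of size
$a_v+b_v$; these sets are disjoint.  For an order ideal $I$ of $P$,
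set
$$E(I)=\bigcup_{v\in I}E_v,\qquad a(I)=\sum_{v\in I}a_v,\qquad
J(I)=\{i\in[m]\,:\,\text{the top of $P_i$ is in $I$}\}.$$
Let $K$ be a set disjoint from $E(P)$ for which
$k=\lfloor|K|/2\rfloor$ is at least $2m+B+4$.  Let $\X$ be a nonempty
family of $k$-subsets of $K$ with $|X-X'|\geq2m+2$ for all distinct
$X,X'\in\X$.  For each $X\in\X$, choose a permutation $\sigma_X$ of
$[m]$.

For $J\subseteq[m]$, let $e_X(J)$ be the number of sets among
$$\{\sigma_X(1)\},\quad\{\sigma_X(1),\sigma_X(2)\},\quad
\{\sigma_X(2),\sigma_X(3)\},\quad\ldots,\quad
\{\sigma_X(m-1),\sigma_X(m)\}$$
that are contained in $J$.  The following properties are immediate.
\begin{itemize}
\item[(E1)] The function $e_X$ is supermodular.
\item[(E2)] Adding one element to $J$ increases $e_X(J)$ by $0$, $1$,
  or $2$.
\item[(E3)] We have $e_X(J)\leq|J|$, with equality if and only if
  $J=\{\sigma_X(1),\ldots,\sigma_X(|J|)\}$.
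\end{itemize}
Also set $e_\emptyset(J)=0$ and $e_K(J)=2|J|$.  Finally, set
$\rho(\emptyset)=0$, $\rho(X)=k-1$ for $X\in\X$, and $\rho(K)=k+2m$.

\begin{lemma}\label{lem:exists}
  There is a matroid $M$ on $K\cup E(P)$ whose cyclic flats are the
  sets $Y\cup E(I)$, where $Y\in\{\emptyset,K\}\cup\X$ and $I$ is an
  ideal of $P$, and in which
  $$r(Y\cup E(I))=\rho(Y)+a(I)-e_Y(J(I)).$$
\end{lemma}

\begin{proof}
  We apply Lemma \ref{lem:axioms}.  These sets form the product of the
  lattice $\{\emptyset,K\}\cup\X$ and the lattice of ideals of $P$.
  So (Z0) holds, and (Z1) is clear.

  For (Z2), consider the covers.  Adding a node $v$ to $I$ adds
  $a_v+b_v$ elements.  It increases the rank by $a_v$ if $v$ is not a
  top, and, by (E2), by $B$, $B+1$, or $B+2$ if $v$ is a top.
  Changing $Y$ from $\emptyset$ to $X\in\X$ adds $k$ elements, and it
  increases the rank by at least $k-1-m$ and at most $k-1$.  Changing
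  $Y$ from $X$ to $K$ adds at least $k$ elements, and it increases the
  rank by at least $1$ and at most $2m+1$.  So (Z2) holds.

  For (Z3), take $Y\cup E(I)$ and $Y'\cup E(I')$, and set $J=J(I)$ and
  $J'=J(I')$.  The function $a$ is modular, so its terms cancel.  If
  $Y\subseteq Y'$, then the meet is the intersection, and (Z3) becomes
  $$e_Y(J)-e_Y(J\cap J')\leq e_{Y'}(J\cup J')-e_{Y'}(J').$$
  When $Y=Y'$, this is supermodularity.  Otherwise $Y=\emptyset$ or
  $Y'=K$.  Both sides lie between $0$ and $2|J-J'|$, and either the
  left side is $0$ or the right side is $2|J-J'|$, so the inequality
  holds.  If $Y$ and $Y'$ are incomparable, then they are distinct
  members of $\X$, with join $K$ and meet $\emptyset$.  In this case
  (Z3) follows from
  $$\rho(K)+|Y\cap Y'|\leq(k+2m)+(k-2m-2)=\rho(Y)+\rho(Y')$$
  and $e_Y(J)+e_{Y'}(J')\leq|J|+|J'|\leq e_K(J\cup J')$.
\end{proof}

Since $\emptyset$ and $K\cup E(P)$ are cyclic flats, $M$ has no loops
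and no coloops.  Fix an integer $d\geq0$.  A \emph{pruning} is an
ideal $I$ of $P$ that contains all spine nodes, all tops, and exactly
$d$ teeth of each comb.  For $X\in\X$ and a pruning $I$, the
\emph{trace} of $(X,I)$ is the sequence of shapes of the combs
$$I\cap P_{\sigma_X(1)},\quad I\cap P_{\sigma_X(2)},\quad\ldots,\quad
I\cap P_{\sigma_X(m)}.$$

\begin{lemma}\label{lem:traces}
  Let $n=|K\cup E(P)|+1$.  If the pairs $(X,I)$ have $T$ different
  traces, then $\log g_n\geq T/n$.
\end{lemma}

\begin{proof}
  Choose one pair for each trace.  Number the teeth of $P$ with
  distinct elements of $[n]$.  For at least $T/n$ of the chosen pairs
  $(X,I)$, the sum of the numbers of the teeth in $I$ is the same
  modulo $n$.  (This device is from \cite{gs}.)  Let $\mathcal{H}$
  consist of the flats $X\cup E(I)$ that come from these pairs.  They
  all have the same size and the same rank $R=k-1+a(I)-m$.  We verify
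  the two conditions in Lemma \ref{lem:toggle}.

  Take distinct flats $X\cup E(I)$ and $X'\cup E(I')$ in
  $\mathcal{H}$.  If $X\neq X'$, then the rank of their intersection
  is at most
  $$|X\cap X'|+a(I\cap I')\leq k-2m-2+a(I)\leq R-2.$$
  If $X=X'$, then that rank is $R-|I-I'|$.  We have $|I-I'|\geq2$,
  since exchanging one tooth for another changes the sum modulo $n$.
  So condition (a) holds.

  Let $\tau=(B+1,2)$.  Call a word \emph{standard} if it has the form
  $$(k-1,1)\,y_1\,\tau\,y_2\,\tau\cdots y_m\,\tau,$$
  where each word $y_j$ consists of $h$ spine letters and $d$ copies
  of $(1,1)$, in some order.  Order the letters so that $(1,1)$ is
  least, and order the standard words lexicographically.  Let
  $F=X\cup E(I)$ be in $\mathcal{H}$.  We claim that the least
  standard word that occurs in $\Phi(M|F)$ has
  \begin{equation}\label{eq:least}
    y_j=x_1\,(1,1)^{u_1}\,x_2\,(1,1)^{u_2}\cdots x_h\,(1,1)^{u_h},
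  \end{equation}
  where $((x_1,u_1),\ldots,(x_h,u_h))$ is the $j$th shape in the trace
  of $(X,I)$.  This word determines the trace.  So the claim shows
  that different members of $\mathcal{H}$ have different least
  standard words, which gives condition (b).

  To prove the claim, note that $\Z(M|F)$ is the product of
  $\{\emptyset,X\}$ and the lattice of ideals of $I$.  A standard word
  has $1+|I|$ letters, so a chain of standard type is maximal.  Its
  first step has size $k>B+3$, so it adds $X$.  Each later step adds
  one node of $I$, and the size of the letter shows whether that node
  is a tooth, a spine node, or a top.

  Each top gives the letter $\tau$, so it increases $e_X$ by exactly
  $1$.  By (E3), the tops are added in the order $\sigma_X$.  Exactly
  $jh$ spine nodes precede the $j$th top.  These include the spine
  nodes of $P_{\sigma_X(1)},\ldots,P_{\sigma_X(j)}$, so there are no
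  others.  The $jd$ teeth that precede the $j$th top must then belong
  to those combs, so they are all the teeth of those combs that are in
  $I$.  Thus, the chains of standard type are precisely those that add
  $X$ and then add the combs $I\cap P_{\sigma_X(j)}$ one after
  another, each along a linear extension that ends with its top.  The
  least word results from adding each tooth as early as possible,
  which gives (\ref{eq:least}).
\end{proof}

It remains to choose the combs and the permutations so that there are
many traces.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
  Let $x$ be a random spine letter, chosen with probability
  proportional to $2^{-|x|}$.  Let $(t,u)$ be a random pair,
  independent of $x$, with the following distribution.
  $$\begin{array}{c|cccccc}
      (t,u)&(0,0)&(1,0)&(1,1)&(2,0)&(2,1)&(2,2)\\ \hline
      204\cdot\text{probability}&128&15&45&1&3&12
    \end{array}$$
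  Here $t$ will be the number of teeth at a spine node and $u$ the
  number that a pruning keeps.  Set
  $$A=\ent(x,u),\qquad D=\ent(u\mid t),\qquad
  L=\mathbb{E}|x|+2\,\mathbb{E}t.$$
  There are $s-1$ letters of size $s$.  Also
  $\sum_{s\geq3}(s-1)2^{-s}=3/4$ and
  $\sum_{s\geq3}s(s-1)2^{-s}=7/2$.  So, as $B\to\infty$, we have
  $\mathbb{E}|x|\to14/3$ and $\ent(x)\to14/3-\log(4/3)$.  From the
  table, $\mathbb{E}t=23/51$, $\ent(u)=1.0863\ldots$, and
  $D=0.3181\ldots$.  Thus,
  $$A\to5.3379\ldots,\qquad L\to5.5686\ldots,\qquad
  \frac{A}{L+A-D}\to0.5041\ldots.$$
  Fix $B$, and $\epsilon$ with $0<\epsilon<1/2$, so that $5<A-D<6$ and
  \begin{equation}\label{eq:ratio}
    \frac{A-4\epsilon}{L+A-D}>0.504.
  \end{equation}

  Let $h$ be a common denominator of the probabilities of the values
  of $(x,t,u)$.  Let $\mathcal{S}$ be the set of shapes in which each
  pair occurs with exactly the frequency given by the distribution of
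  $(x,t)$.  Define $\mathcal{W}$ likewise, using $(x,u)$.  Call
  $((x_i,t_i))_i\in\mathcal{S}$ and $((x'_i,u_i))_i\in\mathcal{W}$
  \emph{compatible} if $x_i=x'_i$ for all $i$ and the triples
  $(x_i,t_i,u_i)$ occur with exactly the frequencies given by the
  distribution of $(x,t,u)$.  In that case $u_i\leq t_i$ for all $i$,
  and $\sum u_i=d$, where $d=h\,\mathbb{E}u$.

  Permuting the $h$ positions is transitive on $\mathcal{S}$ and on
  $\mathcal{W}$, and it preserves compatibility.  So all members of
  $\mathcal{S}$ are compatible with the same number $\Delta$ of
  members of $\mathcal{W}$, and each member of $\mathcal{W}$ is
  compatible with $\Delta|\mathcal{S}|/|\mathcal{W}|$ members of
  $\mathcal{S}$.  Now $|\mathcal{W}|$ is a multinomial coefficient and
  $\Delta$ is a product of multinomial coefficients.  By Stirling's
  formula, we can fix $h\geq4$ so large that
  $$|\mathcal{W}|\geq2^{(A-\epsilon)h},\qquad
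  \Delta\geq2^{(D-\epsilon)h},\qquad B+3\leq\epsilon h,\qquad
  \ent_2(2/h)\leq\epsilon/6.$$

  Now let $n$ be large.  Let $m$ be the largest multiple of
  $|\mathcal{S}|$ with $mh(L+A-D)\leq n$.  Let $P$ consist of
  $m/|\mathcal{S}|$ combs of each shape in $\mathcal{S}$, so
  $|E(P)|=m(hL+B+3)$.  Take $|K|=n-1-|E(P)|$.  Then
  $$|K|\geq(A-D-2\epsilon)mh\geq4mh,$$
  so $k\geq2m+B+4$ and $(4m+4)/|K|\leq2/h$.  Lemma \ref{lem:gv}, with
  $\delta=2m+2$, gives a family $\X$ with
  $$\log|\X|\geq(A-D-3\epsilon)mh-O(\log n).$$

  We choose the permutations $\sigma_X$ one at a time.  Call a
  sequence in $\mathcal{S}^m$ \emph{balanced} if all shapes in
  $\mathcal{S}$ occur in it equally often.  The proportion of
  sequences that are balanced is at least
  $\eta=(m+1)^{-|\mathcal{S}|}$.  Any balanced sequence is the
  sequence of shapes of $P_{\sigma_X(1)},\ldots,P_{\sigma_X(m)}$ for
  some choice of $\sigma_X$.  With that choice, each of the $\Delta^m$
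  sequences in $\mathcal{W}^m$ that is termwise compatible with it is
  the trace of some pair $(X,I)$.

  Let $U\subseteq\mathcal{W}^m$ be the set of traces obtained so far
  in this way.  The average, over the balanced sequences, of the
  number of compatible members of $U$ is at most
  $$\frac{|U|\,(\Delta|\mathcal{S}|/|\mathcal{W}|)^m}{\eta|\mathcal{S}|^m}
  =\frac{|U|\,\Delta^m}{\eta|\mathcal{W}|^m}.$$
  So, as long as $|U|\leq\eta|\mathcal{W}|^m/2$, we can choose the
  next permutation to give at least $\Delta^m/2$ new traces.  The
  final number $T$ of traces therefore satisfies
  $$T\geq\tfrac12\min\bigl\{\eta|\mathcal{W}|^m,\;|\X|\Delta^m\bigr\}
  \geq2^{(A-4\epsilon)mh-O(\log n)}.$$
  Since $mh=n/(L+A-D)-O(1)$, the theorem follows from
  (\ref{eq:ratio}) and Lemma \ref{lem:traces}.
\end{proof}

\section{Application: typical configurations}\label{sec:config}

To compare the two invariants, we need only a rough estimate of $c_n$.

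\begin{lemma}\label{lem:cn}
  We have $n-O(\log^2n)\leq\log\log c_n\leq n$.
\end{lemma}

\begin{proof}
  The upper bound holds since a matroid is a set of subsets of $[n]$.
  For the lower bound, let $n$ be large and let
  $s=\lceil2\log n\rceil+2$.  Theorem \ref{thm:lower} gives
  $c_s\geq g_s\geq2^{2n}$.  Partition $[n]$ into sets $S$ and $K$ with
  $|S|=s$.  Take $k$ and $\X$ from Lemma \ref{lem:gv} with
  $\delta=2s+2$, so $\log|\X|\geq n-O(\log^2n)$.

  For each $X\in\X$, choose a matroid $Q_X\in\mathcal{M}_s$ on $S$.
  Consider $\emptyset$ with rank $0$, the set $[n]$ with rank $k+s$,
  and the sets $X\cup F$, for $X\in\X$ and $F\in\Z(Q_X)$, with rank
  $k-1+r_{Q_X}(F)$.  Conditions (Z0)--(Z2) are clear.  For two sets
  that use the same $X$, condition (Z3) is inherited from $Q_X$.  For
  two that do not, it follows from
  $(k+s)+(|X\cap X'|+s)\leq2k-2$.  So these are the cyclic flats of a
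  matroid in $\mathcal{M}_n$.

  Removing the least and greatest elements from its configuration
  leaves a poset whose components are the configurations of the
  matroids $Q_X$, with sizes increased by $k$ and ranks by $k-1$.
  Since $c_s\geq2|\X|$, we get
  $c_n\geq\binom{c_s}{|\X|}\geq2^{|\X|}$.
\end{proof}

Partition the $c_n$ configurations into \emph{classes} according to
the $\G$-invariants that they yield.

\begin{thm}\label{thm:typical}
  For large $n$, all but a fraction of at most $2^{-2^{n/2}}$ of the
  configurations lie in classes of size at least
  $c_n^{\,1-2^{-n/3}}$.
\end{thm}

\begin{proof}
  There are $g_n$ classes.  Those of size less than $c_n/g_n^2$
  therefore contain at most $c_n/g_n$ configurations in all.  Theorem
  \ref{thm:lower} gives $g_n\geq2^{2^{n/2}}$.  By Theorem
  \ref{thm:upper} and Lemma \ref{lem:cn},
  \[\frac{2\log g_n}{\log c_n}\leq2^{-4n/11+o(n)}\leq2^{-n/3}.\qedhere\]
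\end{proof}

\section{Application: \texorpdfstring{$\G$}{G}-unique matroids with a
  given minor}\label{sec:unique}

We close by finding, up to a constant factor, how many elements must
be added to a typical matroid before the $\G$-invariant determines it.

\begin{thm}\label{thm:unique}
  Every matroid on $n$ elements is a minor of a $\G$-unique matroid on
  $O(n)$ elements.  The proportion of matroids on $[n]$ that are
  isomorphic to a minor of a $\G$-unique matroid on at most $1.57n$
  elements tends to zero.
\end{thm}

\begin{proof}
  We start with the second assertion.  Since $1.57\cdot7/11<0.9991$,
  Corollary \ref{cor:all} shows that, up to isomorphism, there are at
  most $2^{O(2^{0.9991n})}$ $\G$-unique matroids on at most $1.57n$
  elements.  For each of them, at most $3^{1.57n}n!$ matroids on $[n]$
  are isomorphic to one of its minors.  Now compare with
  (\ref{eq:knuth}).

  For the first assertion, taking the free coextension twice makes any
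  matroid simple.  So let $M$ be a simple matroid on
  $\{e_1,\ldots,e_n\}$.  Let $M_0$ be the direct sum of $M$ and the
  free matroid on $\{f_0,f_1,\ldots,f_n\}$.  For each $i\in[n]$, add
  $p_i$ freely to the closure of $\{e_i,f_i\}$, and add $q_i$ freely
  to the closure of $\{f_0,\ldots,f_i\}$.  The result is simple, and
  in it the closure of a flat $F$ of $M_0$ is
  \begin{equation}\label{eq:closure}
    F\cup\{p_i\,:\,e_i,f_i\in F\}\cup\{q_i\,:\,f_0,\ldots,f_i\in F\}.
  \end{equation}

  Give $f_0$ the color $o$, and for $i\in[n]$ give $e_i,f_i,p_i,q_i$
  the colors $e,f,p,q$.  Form $M^+$ by replacing each point by a
  parallel class whose size is $1001$, $1004$, $1016$, $1064$, or
  $1256$ according as its color is $o$, $e$, $f$, $p$, or $q$.  These
  sizes are $1000+4^j$ for $0\leq j\leq4$, so a sum of at most three
  of them is not a sum of them in any other way.  Now $M$ is a
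  restriction of $M^+$, which has $O(n)$ elements.  We show that $M^+$
  is $\G$-unique.

  Let $\G(N)=\G(M^+)$.  Then $N$ and $M^+$ have equally many chains of
  flats with any given sizes and ranks.  In particular, $N$ is
  loopless and has the same number of points (rank-$1$ flats) of each
  size as $M^+$.  Color the points of $N$ by their sizes, and regard
  flats as sets of points.  If a step of a chain of flats of $M^+$
  adds at most three points, then any step of the same size, in either
  matroid, adds points of the same colors.

  \emph{The points $f_i$ and $q_i$.}  Call a chain of flats
  $F_0\subset\cdots\subset F_n$ \emph{special} if $r(F_i)=i+1$, the
  flat $F_0$ is the point of color $o$, and each step adds one point
  of color $f$ and one of color $q$.  By (\ref{eq:closure}) and
  induction, the only special chain of $M^+$ has
  $F_i=\cl(\{f_0,\ldots,f_i\})$.  So $N$ has exactly one special
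  chain.  From now on $F_0\subset\cdots\subset F_n$ denotes that
  chain.  Label points of $N$ so that $F_0=\{f_0\}$ and
  $F_i-F_{i-1}=\{f_i,q_i\}$.  Then $q_i\in\cl_N(\{f_0,\ldots,f_i\})$.

  \emph{The points $e_i$ and $p_i$.}  In $M^+$, the last flat of the
  special chain has $n$ covers, and each adds one point of color $e$
  and one of color $p$.  So the same holds in $N$, and the covers of
  $F_n$ split the points of these colors into $n$ \emph{pairs}.  Like
  $M^+$, the matroid $N$ has at least $n$ lines that consist of three
  points of colors $e$, $f$, and $p$.  Such a line meets $F_n$, so its
  other two points form a pair, and that pair spans the line.  Hence
  every pair spans such a line.  Say that the pair is \emph{attached}
  to the point of color $f$ on its line.

  A cover of $F_i$ that adds two points, of colors $e$ and $p$, lies
  in a cover of $F_n$.  So it adds a pair, and that pair is attached
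  to a point of $F_i$.  Conversely, such a pair together with $F_i$
  spans a cover of $F_i$.  That cover meets $F_n$ in $F_i$ and lies in
  a cover of $F_n$, so it adds just the pair.  The number of these
  covers is the same as in $M^+$, namely $i$.  So exactly one pair is
  attached to $f_i$, for each $i\in[n]$.  Label its points $e_i$ and
  $p_i$.  Then $p_i\in\cl_N(\{e_i,f_i\})$.

  \emph{The flats of $M$.}  Let $A$ be a nonempty flat of $M$.  We
  claim that $r_N(A)=r_M(A)$.  In $M^+$, start with $A$ and add
  $f_0,f_1,\ldots,f_n$ in turn, taking closures.  By
  (\ref{eq:closure}), the step for $f_0$ adds only $f_0$.  The step
  for $f_i$ adds $f_i$ and $q_i$, along with $p_i$ if $e_i\in A$.  So
  $N$ has a chain of flats
  $A'\subset A_0\subset\cdots\subset A_n$ with the same sizes and
  ranks, and its steps after $A'$ add points of the same colors.

  These steps add all points of colors $o$, $f$, and $q$, so
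  $A'\cap F_n=\emptyset$ and $F_n\subseteq A_n$.  They also add $|A|$
  points of color $p$.  The points paired with these are in $A_n$, and
  hence in $A'$, since no step adds a point of color $e$.  Comparing
  sizes shows that $A'$ consists of just these $|A|$ points.  The
  flats $A_i\cap F_n$ are nonempty and strictly increasing, and
  $r(F_n)=n+1$, so they form a special chain.  Thus,
  $A_i\cap F_n=F_i$.  If $e_j\in A'$, then $p_j\in A_i$ if and only if
  $f_j\in A_i$, that is, if and only if $i\geq j$.  So the step from
  $A_{j-1}$ to $A_j$ adds a point of color $p$, and therefore
  $e_j\in A$.  Hence $A'=A$, which proves the claim.

  Use the labels to identify $E(N)$ with $E(M^+)$.  By the claim,
  $r_N\leq r_{M^+}$ on all sets of points of $M_0$.  The points $p_i$
  and $q_i$ of $N$ lie in the closures of the sets to which they were
  added freely in $M^+$.  So by (\ref{eq:principal}) the inequality
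  persists as these points are added one at a time.  Thus, every
  independent set of $N$ is independent in $M^+$.  The two matroids
  have equally many independent sets, so $N=M^+$.
\end{proof}

\end{document}
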